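\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Ces\`aro mean convergence for $\mu$--equicontinuous cellular automata in any dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy
\maketitle

\begin{abstract}
We extend to all dimensions the theorem of Blanchard and Tisseur on the Ces\`aro
means of the images of a measure under a cellular automaton. On $\ZZ^d$ these
means converge whenever the sequence of states seen at one site has a purely
atomic law whose masses satisfy $\sum p_j^{1/d}<\infty$. For $d=1$ the
summability is automatic, and for $d\ge2$ the exponent is optimal. Atomicity
alone, that is $\mu$--equicontinuity, is sufficient exactly on the locally
virtually cyclic groups. On $\ZZ^2$ it is not sufficient even for the uniform
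measure, which answers a question of Garc\'{\i}a-Ramos. In dimension one we also
prove convergence under equicontinuity along any curve of bounded speed.
\end{abstract}

\section{Introduction.}

The Ces\`aro means of the images of a measure under a cellular automaton $F$ may
diverge, even when the measure is uniform \cite{HS,DH}. Blanchard and Tisseur
\cite{BT} found a dynamical condition that prevents this: in dimension one the
means converge if $\mu$ is shift--ergodic and almost every point is an
equicontinuity point.

Tisseur \cite{T} replaced this hypothesis by the weaker notion of
$\mu$--equicontinuity, due to Gilman \cite{G87}. Garc\'{\i}a-Ramos \cite{GR}
proved convergence in any dimension when the sequence of states of each site, its
\emph{trace}, is almost surely ultimately periodic. He checked this property in
two cases: for $\mu$--equicontinuous automata and invariant measures on
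one--dimensional subshifts of finite type, and when equicontinuity points have
measure $1$ and shift--periodic points are dense. He left open whether
$\mu$--equicontinuity implies it on multidimensional subshifts of finite type.
Recently Sablik and Sep\'ulveda \cite{SS} extended the theorem of \cite{BT} to
averages along polynomial times, in dimension one.

All these works obtain periodicity in time from a configuration that is periodic
in space. Our main argument counts traces instead. It needs no periodic points,
so it applies to any subshift over any countable group.

Section 2 contains the definitions and Section 3 the results. The main one,
Theorem \ref{main}, gives convergence as soon as the mean number of distinct traces
in a ball of radius $L$ is $o(L)$. On $\ZZ^d$ this holds if the law of the trace
is purely atomic and its $N$ heaviest atoms leave out a mass $o(N^{1-d})$. For
$d=1$ every purely atomic law has this property, and one recovers the convergence
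theorems of \cite{BT,T,SS}. Theorem \ref{curve} goes beyond them in dimension
one, by allowing the observed window to move along a curve.

We then show that the quantitative condition is needed. For $d\ge2$ one cannot
replace $o$ by $O$, even if almost every point is an equicontinuity point
(Theorem \ref{sharp}). The groups on which $\mu$--equicontinuity alone suffices
are the locally virtually cyclic ones (Theorem \ref{groups}); Barbieri,
Garc\'{\i}a-Ramos and Taati \cite{BGT} met the same class for a different
property, Gilman's dichotomy. In these counterexamples the initial measure
supplies a hierarchical structure. The last one (Theorem \ref{unif}) starts from
the uniform measure on a full shift over $\ZZ^2$, so that the automaton must
organize the hierarchy by itself.

\section{Definitions and background.}

\subsection{Cellular automata and measures.}

Let $G$ be a countable group with identity $e$, and $A$ a finite alphabet. The
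shifts of $A^G$ are given by $(\sigma^gx)_h=x_{gh}$, and a subshift is a closed
shift--invariant set $X\subset A^G$. A cellular automaton (CA) is a map
$F:X\to X$ of the form
$$F(x)_g=f\big((x_{gs})_{s\in S}\big),$$
where $S\subset G$ is finite, symmetric and contains $e$. Put $B_L=S^L$ and
$V(L)=|B_L|$. On $\ZZ^d$ one has $V(L)=O(L^d)$, and on a locally virtually cyclic
group (one whose finitely generated subgroups are virtually cyclic) one has
$V(L)=O(L)$.

Measures are Borel probability measures, with the weak topology, and $F^t\mu$ is
the image of $\mu$ under $F^t$. We say that $\mu$ converges in Ces\`aro mean if
$\frac1N\sum_{t<N}F^t\mu$ converges.

A sequence of natural integers $t_n\to\infty$ is \emph{regular} if for all $a,q$
the set $\{n:t_n\equiv a \bmod q\}$ has a density. Examples are $t_n=n$, the
nonnegative values of a nonconstant integer polynomial with positive leading
coefficient, and the primes.

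\subsection{Traces and equicontinuity.}

The \emph{trace} of $x$ at $g$ is $T_g(x)=(F^t(x)_g)_{t\ge0}\in A^\NN$. A point
$x$ is an equicontinuity point of $(X,F)$ if every $T_g$ is constant on some
neighbourhood of $x$ in $X$.

Let $\mu$ be shift--invariant, so that all the $T_g$ have the same law. We call
$F$ \emph{$\mu$--equicontinuous} if this law is carried by a countable set, and
then denote by $p_1\ge p_2\ge\cdots$ the masses of its atoms, completed by zeros
if necessary. Equivalently, for every finite $W\subset G$ and almost every $x$,
the points having the same traces as $x$ on $W$ form a set of positive measure.
This is the form of Gilman's definition used in \cite{BGT}. As there are
countably many cylinder sets, $F$ is $\mu$--equicontinuous whenever its
equicontinuity points have measure $1$.

The next lemma is essentially contained in \cite{BT,GR,SS}.

\begin{lem}\label{per}
Suppose that almost surely all traces are ultimately periodic, and let $(t_n)$ be
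regular. Then $\frac1N\sum_{n<N}\delta_{F^{t_n}x}$ converges for almost every $x$,
and $\frac1N\sum_{n<N}F^{t_n}\mu$ converges. For $t_n=n$ the limit $\mu_c$ is
invariant under $F$ and the shifts, and for every cylinder set $C$
$$\mu_c(C)=\lim_{m\to\infty}\frac1{m!}\sum_{t=m}^{m+m!-1}F^t\mu(C).$$
\end{lem}

\begin{proof}
For almost every $x$ and every $C$, the sequence $1_C(F^tx)$ is ultimately
periodic. So its averages along $(t_n)$ converge, and for large $m$ its average
on $[m,m+m!)$ equals its Ces\`aro limit. Apply dominated convergence. Invariance
follows from the continuity of $F$ and of the shifts.
\end{proof}

\section{Results.}

\subsection{Counting traces.}

Let $n_L(x)$ be the number of distinct traces $T_g(x)$ with $g\in B_L$, and put
$\Phi(L)=\int n_L\,d\mu$. The following lemma is modelled on the classical
theorem of Morse and Hedlund on the complexity of sequences.

\begin{lem}\label{count}
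If $g\in B_k$ and $T_g(x)$ is not ultimately periodic, then $n_L(x)\ge L-k+1$ for
all $L\ge k$.
\end{lem}

\begin{proof}
It is enough to show that $n_{L+1}(x)>n_L(x)$ for $L\ge k$. Otherwise the same
finite set $\mathcal T$ of traces is seen in $B_L$ and in $B_{L+1}$. For each
$w\in\mathcal T$ choose a site $g_w\in B_L$ with trace $w$. For $s\in S$ the trace
$w_s$ at $g_ws$ belongs to $\mathcal T$, and
$$w(t+1)=f\big((w_s(t))_{s\in S}\big)\qquad(t\ge0).$$
Hence the vector $(w(t))_{w\in\mathcal T}$ at time $t+1$ is a fixed function of
its value at time $t$. It lives in the finite set $A^{\mathcal T}$, so it is
ultimately periodic. This is a contradiction, since $T_g(x)\in\mathcal T$.
\end{proof}

\subsection{Ces\`aro mean convergence of measures.}

\begin{thm}\label{main}
Let $(X,F)$ be a CA over a countable group $G$ and $\mu$ a shift--invariant
measure on $X$. Assume one of the following conditions:
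\begin{enumerate}
\item[(1)] $\liminf\Phi(L)/L=0$;
\item[(2)] $\mu$ is shift--ergodic, $S$ generates $G$, and $\liminf\Phi(L)/L<1$;
\item[(3)] $F$ is $\mu$--equicontinuous, $V(L)=O(L^d)$ for some $d\ge1$, and
$$\liminf_{N\to\infty}\ N^{d-1}\sum_{j>N}p_j=0 .$$
\end{enumerate}
Then almost surely all traces are ultimately periodic. Consequently $\mu$
converges in Ces\`aro mean, and all the conclusions of Lemma \ref{per} hold. The
last requirement in (3) is met whenever $\sum_jp_j^{1/d}<\infty$; in particular
it is always met for $d=1$.
\end{thm}

\begin{proof}
Let $Y$ be the set of points whose trace at some site of $\bigcup_kB_k$ is not
ultimately periodic. By Lemma \ref{count}, $\liminf n_L/L\ge1$ on $Y$, and Fatou's
lemma gives
$$\mu(Y)\le\liminf\Phi(L)/L.$$
Thus $\mu(Y)=0$ under (1). The same is true under (2), since $Y$ is then
shift--invariant. So $T_e$ is almost surely ultimately periodic, and by invariance
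so is every $T_g$.

Assume (3). The $N$ heaviest atoms account for at most $N$ traces in $B_L$, and
every other trace occupies at least one site. Therefore
\begin{equation}\label{phi}
\Phi(L)\le N+V(L)\sum_{j>N}p_j .
\end{equation}
Take $L=MN$ with $M$ fixed. This yields $\liminf\Phi(L)/L\le1/M$ for every $M$,
which is (1).

Finally, if the nonincreasing sequence $(p_j^{1/d})$ is summable, then
$p_j=o(j^{-d})$. For $d>1$ this gives $\sum_{j>N}p_j=o(N^{1-d})$, and for $d=1$
that estimate only says that $\sum p_j$ converges.
\end{proof}

In dimension one the window may also move. A \emph{curve} is a map $h:\NN\to\ZZ$
with $h(0)=0$ and bounded increments.

\begin{thm}\label{curve}
Let $(X,F)$ be a CA over $\ZZ$, $\mu$ a shift--ergodic measure and $h$ a curve.
Suppose that for every $W$ the law of the sequence of words
$\big(F^t(x)_{[h(t)-W,\,h(t)+W]}\big)_{t\ge0}$ has an atom. Then
$\frac1N\sum_{n<N}F^{t_n}\mu$ converges for every regular sequence $(t_n)$.
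\end{thm}

\begin{proof}
Extend the local rule, of radius $r$ say, to all of $A^\ZZ$. Let $c$ bound the
increments of $h$, fix a word $u$, and take $W\ge\max(r+c,|u|)$. Let $E$ be a set
of positive measure on which the above sequence of words is constant, and
$\ell(x)$ the first return time of $x\in E$ to $E$ under $\sigma$.

We use Gilman's periodic point argument (see \cite{GR}) in the moving frame. For
every $t$, the configuration $F^tx$ has period $\ell=\ell(x)$ on
$I_t=[h(t)-W,h(t)+\ell+W]$. Let $\bar x$ be the $\ell$--periodic point equal to
$x$ on $I_0$. If $F^tx$ and $F^t\bar x$ agree on $I_t$, their images agree on
$[h(t+1),h(t+1)+\ell]$, because $W\ge r+c$. By periodicity they then agree on
$I_{t+1}$. So $F^tx=F^t\bar x$ on $I_t$ for all $t$.

Let $N_t(x)$ count the occurrences of $u$ in $F^tx$ that start in
$[h(t),h(t)+\ell)$. This is the number of occurrences of $u$ per period in
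$F^t\bar x$. It is ultimately periodic in $t$, because $\bar x$ has a finite
$F$--orbit. By Kac's formula and shift--invariance,
$$F^t\mu([u]_0)=F^t\mu([u]_{h(t)})=\int_EN_t\,d\mu,\qquad \int_E\ell\,d\mu=1.$$
Since $N_t\le\ell$, dominated convergence finishes the proof.
\end{proof}

The curves $h(t)=kt$ correspond to Corollary 3.2 of \cite{BT}. The hypothesis
holds for every fully supported ergodic measure as soon as $F$ has an
equicontinuity point along $h$ in the sense of \cite{DPST}. That paper constructs
an automaton that has such points along a parabola but is sensitive along every
line.

\subsection{The condition is optimal.}

Fix a sequence $(a_k)_{k\ge0}$ with $a_0=*$ and $a_k\in\{0,1\}$ for $k\ge1$, in
which the frequency of $1$ has no limit.

In the \emph{copying automaton} every site has $m$ slots. A slot at $g$ holds a
symbol of $\{0,1,*\}$ and a pointer, which is either empty or designates a slot of
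some site $gs$, $s\in S$. Pointers never change. At each step a slot receives the
symbol of the slot it points to, or $0$ if its pointer is empty.

A \emph{wiring} declares some slots active and gives each of them a height in
$\NN$. An active slot of height $k$ holds $a_k$, and its pointer is either empty or
designates an active slot of height $k+1$. The other slots hold $0$ and an empty
pointer. A slot is \emph{fed} if the path of pointers issued from it is infinite.

\begin{lem}\label{wire}
Consider a random wiring that is an equivariant function of an ergodic system and
has fed slots with positive probability. The law $\mu$ of the resulting
configuration is shift--ergodic, the copying automaton is $\mu$--equicontinuous,
and $\mu$ does not converge in Ces\`aro mean.
\end{lem}

\begin{proof}
Ergodicity passes to factors. A fed slot of height $k$ holds $a_{k+t}$ at time
$t$, and any other slot holds $0$ from some time on. So there are countably many
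traces. Let $m_k$ be the mean number of fed slots of height $k$ at $e$; then
$0<\sum m_k\le m$. The mean number of slots at $e$ holding $1$ at time $t$ is
$\sum_km_k1_{\{a_{k+t}=1\}}+o(1)$. Its Ces\`aro mean of order $N$ is
$(\sum_km_k)\frac1N\#\{t<N:a_t=1\}+o(1)$, which diverges.
\end{proof}

\begin{thm}\label{sharp}
For every $d\ge2$ there are a CA $(X,F)$ over $\ZZ^d$ and a shift--ergodic measure
$\mu$ such that almost every point is an equicontinuity point of $(X,F)$ and
$p_j=O(j^{-d})$, but $\mu$ does not converge in Ces\`aro mean.
\end{thm}

In this example $\sum_{j>N}p_j=O(N^{1-d})$, the series $\sum p_j^\alpha$ converges
for every $\alpha>1/d$, and $\Phi(L)=O(L)$ by (\ref{phi}). So the three conditions
of Theorem \ref{main} are sharp up to a constant factor.

\begin{proof}
We take $m=1$ and lay the wires along the classical H--tree. Let $\Omega$ be the
$d$--th power of the group of $2$--adic integers, with its Haar measure; $\ZZ^d$
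acts ergodically on it by translations. Write $\nu$ for the $2$--adic valuation.
For $n\ge0$ and $1\le i\le d$, let $\Omega_{n,i}$ be the set of $\omega$ such that
$$\nu(\omega_j)=n+1\ \ (j<i),\qquad \nu(\omega_j)=n\ \ (j>i),\qquad
\omega_i\equiv2^{n+1}+u \bmod 2^{n+2}$$
for some integer $u$ with $0<|u|\le2^n$. Note that $\nu(\omega_i)\le n$. On
$\Omega_{n,1}$ the largest valuation is $n$ and is attained by the last
coordinate. On $\Omega_{n,i}$ with $i\ge2$ it is $n+1$ and is attained by the first
$i-1$ coordinates only. Hence these sets are disjoint.

To $\omega\in\Omega_{n,i}$ assign the direction $-\mathrm{sgn}(u)e_i$ and the height
$$k=d(2^n-1)+i2^n-|u| .$$
The height determines $n$, $i$ and $|u|$. A step in the assigned direction raises
it by $1$. This is clear if $|u|>1$. If $|u|=1$, the step leads to
$\Omega_{n,i+1}$, or to $\Omega_{n+1,1}$ when $i=d$, with the largest allowed value
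of $|u|$. Reversing these steps shows that every point of height $k\ge1$ is reached
from a point of height $k-1$. Height $0$ means that all coordinates are odd.

Give the site $v$ the height and direction of $\omega+v$, and leave it inactive if
$\omega+v$ lies in no $\Omega_{n,i}$. This defines a configuration $x_\omega$ in
which all active slots are fed, and Lemma \ref{wire} applies. Height $k$ has
probability $O(2^{-nd})=O((k+1)^{-d})$ and accounts for two traces, while all
inactive sites have the same trace. Hence $p_j=O(j^{-d})$.

Let $X$ be the closure of $\{F^tx_\omega:t\ge0,\ \omega\in\Omega\}$; it is an
$F$--invariant subshift. Fix $\omega$ and a site $v$, and suppose that
$x'=F^tx_{\omega'}$ agrees with $x_\omega$ on a large enough cube. Then $x'$
contains the symbol $*$, which forces $t=0$. If $v$ is inactive in $x_\omega$, its
pointer is empty in both points. If $v$ has height $k$ in $x_\omega$, the cube
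contains a path of $k$ pointers from a symbol $*$ to $v$, so $v$ has height $k$ in
$x'$ too. In both cases $T_v(x')=T_v(x_\omega)$. By continuity the same holds for
all points of $X$ in this cylinder set. Thus every $x_\omega$ is an equicontinuity
point.
\end{proof}

\subsection{Other groups.}

\begin{thm}\label{groups}
For a countable group $G$ the following properties are equivalent:
\begin{enumerate}
\item[(1)] $G$ is locally virtually cyclic;
\item[(2)] for every CA $F$ over $G$ and every shift--ergodic measure $\mu$ such
that $F$ is $\mu$--equicontinuous, $\mu$ converges in Ces\`aro mean.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} with $d=1$ gives (1) $\Rightarrow$ (2). Conversely, let $S$
generate a subgroup that is not virtually cyclic. By \cite{WD}, an inequality
$V(L)-V(L-1)\le L$ for some $L\ge1$ would make this subgroup virtually cyclic, so
$V(L)\ge L^2/2$. Distances refer to the graph on $G$ with edges $\{g,gs\}$,
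$s\in S$. We build a wiring as an equivariant function of independent labels on the
sites, and apply Lemma \ref{wire}.

Put $L_k=2^{k^2}$ for $k\ge k_0\ge3$. Let the $N_k$ be independent random sets,
each maximal among the sets whose points are more than $2L_k$ apart. To construct
$N_k$, repeat the following with fresh uniform labels: select every remaining site
whose label is the smallest among the remaining sites within distance $2L_k$, then
remove all sites within distance $2L_k$ of a selected one. Every site is within
distance $2L_k$ of $N_k$. A ball of radius $L_k$ contains at most one point of
$N_k$, so $\mathbb P(e\in N_k)\le2L_k^{-2}$.

Let $\ell_k=2L_{k+1}+1$, $H_{k_0}=0$ and $H_{k+1}=H_k+\ell_k$. \emph{Stage $k$}
joins each $c\in N_k$ to $N_{k+1}$ by a chain of exactly $\ell_k$ nodes, with
heights $H_k,\dots,H_{k+1}-1$. Put $j=\ell_k-\mathrm{dist}(c,N_{k+1})\ge1$.
\begin{itemize}
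\item The first $j$ nodes follow a closed walk of length $j$ from $c$ inside
$cB_{L_k}$. It is the translate by $c$ of the contour of a fixed tree in $B_{L_k}$
containing $e$ and having $\lfloor j/2\rfloor$ edges, with one stationary step
added if $j$ is odd. Such a tree exists because $V(L_k)>L_{k+1}$.
\item The remaining nodes follow a geodesic from $c$ to $N_{k+1}$, always using the
first element of $S$, in a fixed order, that decreases the distance. The node at
$g\notin N_{k+1}$ has height $H_{k+1}-\mathrm{dist}(g,N_{k+1})$ and is shared by
all the geodesics through $g$.
\end{itemize}
Each node points to the next one, and the last points to the first node of stage
$k+1$ at the point of arrival. The balls $cB_{L_k}$ are disjoint, so stage $k$ puts
at most $|S|+1$ nodes on a site. It depends only on $N_k$ and $N_{k+1}$. By
invariance, it occupies a given site with probability at most
$\ell_k\mathbb P(e\in N_k)\le6L_{k+1}L_k^{-2}$.

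Delete every node of stage $k$ whose site is also occupied by a stage $i\ge k+3$,
and empty the pointers to deleted nodes. The nodes left on a site belong to three
consecutive stages, so they fit into $m=3(|S|+1)$ slots. This is our wiring.

Follow the original pointers from the first node of a point of $N_{k_0}$ nearest to
$e$, ties being broken in a fixed way. The part of this path in stage $k$ depends
only on $N_{k_0},\dots,N_{k+1}$, so it is independent of the stages $i\ge k+3$. The
probability that the path contains a deleted node is therefore at most
$$\sum_{k\ge k_0}3L_{k+1}\sum_{i\ge k+3}6L_{i+1}L_i^{-2}
=O\Big(\sum_{k\ge k_0}4^{-k}\Big).$$
This is less than $1$ for large $k_0$, and then fed slots exist with positive
probability.
\end{proof}

\subsection{The uniform measure in dimension two.}

\begin{thm}\label{unif}
There is a CA $F$ on a full shift $A^{\ZZ^2}$ with the following properties, where
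$\lambda$ is the uniform measure. The automaton is $\lambda$--equicontinuous;
almost surely no trace is ultimately periodic; and for some $A_1\subset A$ the
sequence
$$\frac1N\sum_{t<N}F^t\lambda\{x:x_0\in A_1\}$$
has lower limit $0$ and upper limit $1$.
\end{thm}

Letting $F$ act on parallel planes gives the same result for every $d\ge2$.

Walls, erasing signals and counters are known tools for organizing a random
configuration \cite{HS,DH}. The additional difficulty here is to inform almost
every site of infinitely many events, at times that depend on only finitely much
randomness. We send a signal down a tree of coalescing random walks, through gates
driven by faster and faster clocks. Each level of gates erases the timing errors of
the level above.

Put
$$s_n=20^n,\qquad K=2^{4000},\qquad Q_n=K^{s_n-1},\qquad P_n=KQ_n .$$
The alphabet is a product of six layers, which are independent under $\lambda$.

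\medskip\noindent
\emph{1. Tree.} A fixed bit $\xi(v)$ defines the parent $\pi(v)=v+(\xi(v),1)$ of
$v$. Let $D(v)$ be the set of descendants of $v$, including $v$, and $\delta(v)$
the largest number of generations between $v$ and a descendant.

\smallskip\noindent
\emph{2. Walls.} A fixed bit says whether $v$ is a wall. Cutting each row after
every wall divides it into \emph{segments}, almost surely finite. A given site is
the last cell of a segment of length $s$ with probability $2^{-s-1}$. In layers 3
and 4 different segments do not interact.

\smallskip\noindent
\emph{3. Particles.} A cell may hold a right mover and a left mover, both of speed
$1$. A right mover in the last cell becomes a left mover in that cell, and a left
mover in the first cell disappears. The register for right movers has $2^{7000}$
values, only one of which means ``empty''. A segment is \emph{sound} if it holds a
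right mover at time $0$. Given its length $s$, this fails with probability
$2^{-7000s}$.

\smallskip\noindent
\emph{4. Clocks.} A cell holds a digit in $\{0,\dots,K-1\}$, a carry bit, a flag,
and one square of a Turing machine. In the \emph{blank} state the digit and carry
are $0$, the flag is down and the square is unused.

At each step a cell adds to its digit $1$ if it is first in its segment, and the
carry of its left neighbour otherwise. It reduces the sum modulo $K$, and its new
carry is $1$ exactly when the sum was $K$. If the digit is $1$, the flag goes up
at the next step and stays up.

A blank first cell launches the Turing machine, which is confined to the segment.
By repeated divisions by $20$ it decides in $O(s^2)$ steps whether the length $s$
is one of the $s_n$. If so, it writes the \emph{verdict} $n\bmod2$ in the last
cell; otherwise it never writes a verdict. The machine is simulated in the usual way
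by a rule of radius $1$, defined arbitrarily on inconsistent states. A blank cell
that is not first, and whose neighbours in the segment are blank, stays blank.

One rule overrides all of these: a cell becomes blank if it, or its right neighbour
in the segment, holds a left mover.

A site is \emph{live} if it is last in its segment, bears a verdict, and has its
flag down. A \emph{clock of level $n$} is the last cell of a sound segment of
length $s_n$.

\smallskip\noindent
\emph{5. Selection.} A site $v$ holds bits $\alpha(v),\kappa(v),o(v)$ and a choice
$\chi(v)$ among $v$ and its two possible children. The \emph{candidates} at $v$ are
$v$ itself if it is live, and the children $u$ of $v$ with $\alpha(u)=1$. If there
is a candidate, then $\alpha(v)$ becomes $1$ and $\chi(v)$ becomes the first
candidate in a fixed order; $\kappa(v)$ becomes the verdict of $v$ if that
candidate is $v$, and $\kappa(u)$ if it is a child $u$. Otherwise $\alpha(v)$
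becomes $0$, and $\chi(v),\kappa(v)$ are unchanged.

If $\chi(v)$ is a child of $v$, then $o(v)$ becomes $o(\chi(v))$. If not, $o(v)$
becomes $1$ when the digit of $v$ is $4$, and $0$ otherwise. We call $v$
\emph{open} when $o(v)=1$.

\smallskip\noindent
\emph{6. Signal.} A bit $y(v)$ becomes $\kappa(v)$ if $\alpha(v)=1$. It becomes
$y(\pi(v))$ if $\alpha(v)=0$ and $v$ is open. Otherwise it is unchanged.

\medskip
We write $y(v,t)$ for the value at time $t$, and similarly for the other
components.

\begin{lem}\label{seg}
Consider a segment of length $s$, with last cell $w$.
\begin{enumerate}
\item[(a)] The digit of the $i$--th cell ultimately increases by $1$ modulo $K$
exactly every $K^{i-1}$ steps. The cell $w$ is not live at any time $t\ge2K^s$.
\item[(b)] If the segment is sound and $s$ is not one of the $s_n$, then $w$ is not
live at any time $t\ge2s$.
\item[(c)] If $w$ is a clock of level $n$, there is $\theta\in[0,3s_n]$ such that
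its digit at any time $t\ge\theta$ is $\lfloor(t-\theta)/Q_n\rfloor\bmod K$. It is
live with verdict $n\bmod2$ for $Cs_n^2\le t\le Q_n$, where $C$ is a constant, and
it is not live for $t>Q_n+3s_n$.
\end{enumerate}
\end{lem}

\begin{proof}
No particle is left at time $2s$. By induction on $i$, from time $2s+i$ on the
digit of cell $i$ increases exactly every $K^{i-1}$ steps, and its carry is $1$
exactly every $K^i$ steps. So the flag of $w$ is up from time
$3s+K^s+1\le2K^s$ on. This proves (a).

If the segment is sound, let $\tau\le s$ be the last time at which a left mover is
created. At time $\tau+j$ this particle is in cell $s-j$. By induction on
$j\le s-1$, all cells of index at least $s-j-1$ are blank at time $\tau+j+1$: the
first two by the overriding rule, the others because they were blank with blank
neighbours. So at time $t_0=\tau+s\le2s$ the segment is blank and has no particle.
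From then on the machine runs correctly, and the digit of cell $i$ at time
$t\ge t_0+i-1$ is $\lfloor(t-t_0-i+1)/K^{i-1}\rfloor\bmod K$. This gives (b), and
(c) with $\theta=t_0+s-1$.
\end{proof}

Let $v_0=0$ and $v_{k+1}=\pi(v_k)$. Put $M_n=2^{2s_n}$, $R_n=2^{8s_n}$ and
$\Lambda_n=[-R_n,R_n]^2$.

\begin{lem}\label{geo}
Almost surely all the sets $D(v)$ are finite, and for all large $n$:
\begin{enumerate}
\item[(a)] one of $v_0,\dots,v_{M_n}$ ends a segment of length $s_n$;
\item[(b)] $\delta(v_{M_n})\le R_n/2$, and hence $D(v_{M_n})\subset\Lambda_n$;
\item[(c)] every segment ending in $\Lambda_n$ has length less than $s_{n+1}$, and
is sound if its length is at least $s_{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The descendants of a given site in one generation form an interval. From one
generation to the next its length changes by $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$, independently of the past, until it reaches $0$. The
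usual estimate for the hitting time of a random walk gives
$\lambda(\delta(v)\ge H)=O(H^{-1/2})$. Since $v_{M_n}$ has $M_n+1$ possible
positions, (b) fails with probability $O(M_nR_n^{-1/2})=O(2^{-2s_n})$.

The $v_k$ lie in different rows, and the walls are independent of the tree. So (a)
fails with probability at most $(1-2^{-s_n-1})^{M_n}\le\exp(-2^{s_n-1})$. Finally
(c) fails with probability at most
$$9R_n^2\big(2^{-s_{n+1}}+2^{-7000s_{n-2}}\big)
=9\cdot2^{16s_n}\big(2^{-20s_n}+2^{-17.5s_n}\big).$$
Apply the Borel--Cantelli lemma.
\end{proof}

Fix an initial configuration with these properties. Let $k_n$ be the least $k$ such
that a segment of length $s_n$ ends in $D(v_k)$. For large $n$, Lemma \ref{geo}
gives $k_n\le M_n<k_{n+1}$. Put
$$J_n=\{v_k:k_n\le k<k_{n+1}\},\qquad \Delta_n=2R_{n+1}=2^{3200s_{n-1}+1}.$$
Then $|J_n|\le\Delta_n$ and $\Delta_n=o(Q_{n-1})$. From now on $n\ge n_0$, where
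$n_0$ is so large that the above holds, and that $2\Delta_n\le Q_{n-1}$ and
$Cs_n^2+s_{n+2}\le Q_{n-1}$.

\begin{lem}\label{gate}
Let $v\in J_n$.
\begin{enumerate}
\item[(a)] $y(v,t)=n\bmod2$ for $3Q_{n-1}\le t\le4Q_n$.
\item[(b)] For $t\ge2Q_n$ one has $\alpha(v,t)=0$. At such times $v$ is open if
$t\bmod P_n\in[4Q_n+\Delta_n,5Q_n)$, and is not open if
$t\bmod P_n\notin[4Q_n,5Q_n+\Delta_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{geo} with index $n+1$. We get $\delta(v)\le\Delta_n/4$. The
segments ending in $D(v)$ have length less than $s_{n+2}$, and those of length at
least $s_{n-1}$ are sound. By the definition of $J_n$, one of them has length $s_n$
and none has length $s_{n+1}$. Lemma \ref{seg} now shows that from time $2Q_{n-1}$
on, the only sites of $D(v)$ that can be live are clocks of level $n$. Indeed one
uses its part (a) for lengths less than $s_{n-1}$, part (c) for length $s_{n-1}$,
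and part (b) for the other lengths.

Induction on $\delta(u)$ gives the following for any site $u$ and any
$t>\delta(u)$. One has $\alpha(u,t)=1$ if and only if some $w\in D(u)$, lying $j$
generations below $u$, is live at time $t-j-1$. In that case $\kappa(u,t)$ is the
verdict of such a $w$ at that time.

Put $t_1=2Q_{n-1}+\Delta_n$, and call $u\in D(v)$ \emph{major} if $D(u)$ contains a
clock of level $n$; the site $v$ is major. For major $u$ we obtain:
\begin{itemize}
\item $\alpha(u,t)=1$ for $t_1\le t\le Q_n$, and $\alpha(u,t)=0$ for $t\ge2Q_n$;
\item $\kappa(u,t)=n\bmod2$ whenever $t\ge t_1$ and $\alpha(u,t)=1$;
\item from time $t_1-1$ on, every candidate at $u$ is either a major child, or $u$
itself, which is then a clock of level $n$.
\end{itemize}
There is a candidate at $u$ at time $t_1-1$, so $\chi(u,t)$ is of one of these two
kinds for all $t\ge t_1$.

Let $t\ge3Q_{n-1}\ge t_1+\Delta_n$. Following $o(v,t)$ backwards along the choices,
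we stay among major sites and reach the digit of a clock of level $n$ within
$\delta(v)+1$ steps. By Lemma \ref{seg}(c), there is $\theta'\in[0,\Delta_n]$,
depending on $v$ and $t$, such that
$$o(v,t)=1\iff\lfloor(t-\theta')/Q_n\rfloor\equiv4\bmod K .$$
This proves (b). It also shows that $v$ is not open for $3Q_{n-1}\le t<4Q_n$. Now
$y(v,t)=n\bmod2$ for $t_1<t\le Q_n$. After that, and until time $4Q_n$, the bit
$y(v)$ can only be kept or set to $n\bmod2$. This proves (a).
\end{proof}

For $m\ge0$ put $U_n(m)=[mP_n+3Q_n,\,mP_n+6Q_n]$. After time $2Q_n$ the sites of
$J_n$ are open only during these windows. Define also
$$I_n(-1)=[3Q_{n-1},4Q_n],\qquad
I_n(m)=[mP_n+4Q_n+2\Delta_n,\ (m+1)P_n+4Q_n].$$
Finally define bits $b_n(m)$ by $b_n(-1)=n\bmod2$ and, for $m\ge0$,
$$b_n(m)=b_{n+1}(m'),\qquad
m'=\Big\lfloor\frac{mP_n-4Q_{n+1}}{P_{n+1}}\Big\rfloor .$$
This is a recursion on $m$, since $-1\le m'<m$. The essential point is that these
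bits do not depend on the initial configuration.

\begin{lem}\label{sig}
Let $n\ge n_0$.
\begin{enumerate}
\item[(a)] If $y(v_{k_{n+1}},\cdot)$ equals a constant $c$ on $U_n(m)$, then
$y=c$ on $J_n\times I_n(m)$.
\item[(b)] For $m\ge0$ one has $y(v_{k_{n+1}},\cdot)=b_n(m)$ on $U_n(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) All sites of $J_n$ are open during $[mP_n+4Q_n+\Delta_n,\,mP_n+5Q_n)$, and
$|J_n|\le\Delta_n$. So $c$ has been copied down the whole of $J_n$ at time
$mP_n+4Q_n+2\Delta_n$. Until the end of $U_n(m)$, each site either keeps $c$ or
copies $c$. After that no site of $J_n$ is open before time $(m+1)P_n+4Q_n$.

(b) We argue by induction on $m$, for all $n\ge n_0$ together. Since $P_n$ divides
$Q_{n+1}$,
$$m'P_{n+1}+4Q_{n+1}\le mP_n,\qquad (m+1)P_n\le(m'+1)P_{n+1}+4Q_{n+1}.$$
Together with $2\Delta_{n+1}\le Q_n$, this gives $U_n(m)\subset I_{n+1}(m')$,
including when $m'=-1$. Moreover $y=b_{n+1}(m')$ on $J_{n+1}\times I_{n+1}(m')$.
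For $m'=-1$ this is Lemma \ref{gate}(a), and for $m'\ge0$ it follows from the
induction hypothesis and (a). Since $v_{k_{n+1}}\in J_{n+1}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Let $n=n_0$, and let $z$ be the highest site of $J_n$, so that
$\pi(z)=v_{k_{n+1}}$. Consider the following finite data:
\begin{itemize}
\item the integer $n$ and the finite tree $D(z)$, which contains $0$;
\item the segments that meet $D(z)$, with their initial states;
\item the bits $y(z,t)$ for $t\le2Q_n$.
\end{itemize}
They determine layers 1 to 5 on $D(z)$ at all times. After time $2Q_n$ the site $z$
reads its parent only during the windows $U_n(m)$, and by Lemma \ref{sig}(b) it
then reads $b_n(m)$. So the data determine $y(z,\cdot)$, hence the signal on $D(z)$,
hence $T_0(x)$. The data range over a countable set. Therefore $F$ is
$\lambda$--equicontinuous.

Now let $N>n_0$ and $c=N\bmod2$. By Lemma \ref{gate}(a), $y(v_{k_N},\cdot)=c$ on
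$[3Q_{N-1},4Q_N]$. Suppose that $n_0\le n<N$ and that $y(v_{k_{n+1}},\cdot)=c$ on
$[t,4Q_N]$, with $3Q_{N-1}\le t\le4Q_N-2P_n$. The interval $[t,t+2P_n]$ contains a
window $U_n(m)$. By Lemma \ref{sig}(a), all of $J_n$ holds $c$ at the end of this
window, and it keeps $c$ as long as $v_{k_{n+1}}$ does. Descending from $n=N-1$ to
$n=n_0$ and adding the delays $2P_n$, we get
$$y(v_{k_{n_0}},\cdot)=c\quad\hbox{on }[4P_{N-1},4Q_N].$$

It remains to pass through the finitely many $v_k$ with $k<k_{n_0}$. By Lemma
\ref{seg}(a), $\alpha$ ultimately vanishes on the finite set $D(v_k)$, and then the
choices no longer change. So $v_k$ is ultimately open exactly when, a fixed number
of steps earlier, the digit of a fixed cell was $4$. This happens with bounded
gaps. Thus the value $c$ passes from $v_{k_{n_0}}$ to $0$ with a delay bounded
independently of $N$. Almost surely, for all large $N$,
$$y(0,t)=N\bmod2\qquad\hbox{for }5P_{N-1}\le t\le4Q_N .$$
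Since $P_{N-1}=o(Q_N)$, the trace at $0$ is not ultimately periodic, and by
invariance the same holds at every site. Let $A_1$ be the set of letters with
$y=1$. By dominated convergence,
$$\frac1{Q_N}\sum_{t<Q_N}F^t\lambda\{x:x_0\in A_1\}-(N\bmod2)\longrightarrow0 .
\qedhere$$
\end{proof}

\noindent{\bf Questions}

\smallskip
Theorem \ref{sharp} shows that the exponent $1/d$ is optimal among ergodic
measures, and Theorem \ref{unif} shows that Bernoulli measures also need some
condition beyond atomicity. Is the exponent optimal for Bernoulli measures?

The measures in Theorem \ref{groups} are factors of independent processes. Can one
take the uniform measure on every group that is not locally virtually cyclic?
Applying Theorem \ref{unif} on cosets settles the groups that contain $\ZZ^2$.

By \cite{GR}, the subshift of Theorem \ref{sharp} cannot have dense periodic
points. Can it be of finite type?

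\end{document}
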